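\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Aone}{\mathbf{A}^{1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dgcat}{\mathsf{dgcat}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Mot}{\mathrm{Mot}_{\mathsf{loc}}}
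\newcommand{\MotA}{\mathrm{Mot}_{\mathsf{loc}}^{\Aone}}
\newcommand{\UA}{U^{\Aone}}
\newcommand{\Nil}{\mathrm{Nil}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\holim}{holim}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\perf}{perf}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\Calk}{Calk}

\begin{document}

\title[Morphisms of $\Aone$-homotopy noncommutative motives]{Morphisms of $\Aone$-homotopy noncommutative motives without smoothness or properness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tabuada computed the spectra of morphisms of $\Aone$-homotopy noncommutative motives whose source is a smooth and proper dg category. We treat arbitrary dg categories. We prove that morphisms of $\Aone$-localizing motives are obtained from morphisms of localizing motives by Weibel's simplicial construction. This holds with finite coefficients over every base ring, and it holds integrally if and only if the base ring has positive characteristic. In general the error is rational and $2$-periodic. The proof rests on an explicit finite resolution of the $\Aone$-localization functor. In positive characteristic we also strengthen the universal property of $\Aone$-localizing motives, and we show that $KV_n\simeq KH_n$ for all dg categories and all $n\geq 2$. This range is optimal.
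\end{abstract}

\maketitle

\section{Introduction}
Let $k$ be a nonzero commutative ring and $\dgcat$ the $\infty$-category of small dg categories over $k$ up to Morita equivalence. A functor from $\dgcat$ to a presentable stable $\infty$-category is a \emph{localizing invariant} if it preserves filtered colimits and turns short exact sequences into cofiber sequences. It is \emph{$\Aone$-homotopy invariant} if it inverts $\cA\to\cA[t]$ for every $\cA$. There is a universal localizing invariant \cite{Additive} and a universal $\Aone$-homotopy invariant one \cite[Theorem~2.1]{Tab}:
\[
U:\dgcat\longrightarrow\Mot\,,\qquad \UA:\dgcat\longrightarrow\MotA\,.
\]
We write $KK(\cA,\cB):=\Hom(U(\cA),U(\cB))$ for the spectrum of morphisms in $\Mot$. These spectra are known in terms of nonconnective $K$-theory $\bbK$.

\begin{example}[Smooth and proper sources]\label{ex:sp}
If $\cA$ is smooth and proper, then $U(\cA)$ is compact and $KK(\cA,\cB)\simeq\bbK(\cA^{\mathrm{op}}\otimes\cB)$, by Cisinski and Tabuada \cite{CT1}.
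\end{example}

\begin{example}[Countably presented sources]\label{ex:calk}
If $\cA$ is $\aleph_1$-compact in $\dgcat$, then $KK(\cA,\cB)\simeq\Omega^2\bbK(\rep(\cA,\Calk^2\cB))$, by Efimov \cite{Efimov}. Here $\rep$ is the internal Hom of $\dgcat$ and $\Calk$ is the countable Calkin construction. Efimov also describes morphisms by inverse limits of $K$-theory spectra.
\end{example}

Let $\Delta_n:=k[t_0,\dots,t_n]/(\sum t_i-1)$. Weibel's definition of homotopy $K$-theory \cite{Weibel} has an evident bivariant form, which comes with a comparison map:
\[
\theta:\ KH(\cA,\cB):=\hocolim_n KK(\cA,\cB\otimes\Delta_n)\longrightarrow\Hom(\UA(\cA),\UA(\cB))\,.
\]
In the situation of Example~\ref{ex:sp}, the source of $\theta$ is $KH(\cA^{\mathrm{op}}\otimes\cB)$. Tabuada's computation of morphisms in $\MotA$ \cite[Theorem~2.4]{Tab} says that $\theta$ is then an equivalence, integrally and mod $l$. His proof identifies the target of $\theta$ with $\Hom(U(\cA),\hocolim_nU(\cB\otimes\Delta_n))$ and uses the compactness of $U(\cA)$ to move the colimit outside.

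Efimov \cite{Efimov} extended this description of the target to other bases, and proved that the kernel of the $\Aone$-localization contains an object corepresenting topological cyclic homology $TC$ on connective rings. Mukherjee and Nikolaus \cite[\S7]{MN} also consider bivariant homotopy $K$-theory, and they distinguish weak from strong $\Aone$-invariance for functors which do not preserve filtered colimits. When $U(\cA)$ is not compact, $KK(\cA,-)$ is such a functor, and there is no formal reason for $\theta$ to be invertible. In this article we determine the base rings and coefficients for which it is invertible for all $\cA$ and $\cB$.

\section{Statement of results}
We say that $k$ has \emph{positive characteristic} if $\bbZ\to k$ is not injective, and \emph{characteristic zero} otherwise. As in \cite{Tab}, $l\backslash X$ denotes the fiber of multiplication by $l$ on $X$. Consider the ring spectrum $TC^h(k):=\hocolim_nTC(\Delta_n)$.

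\begin{theorem}\label{thm:main}
Let $\cA$ and $\cB$ be arbitrary dg categories.
\begin{itemize}
\item[(i)] For every $k$ and every $l\geq2$, the map $\theta$ induces an equivalence
\[
\Hom(l\backslash\UA(\cA),\UA(\cB))\simeq KH(\cA,\cB)\wedge\bbS/l\,.
\]
\item[(ii)] If $k$ has positive characteristic, then $\theta$ is an equivalence:
\[
\Hom(\UA(\cA),\UA(\cB))\simeq KH(\cA,\cB)\,.
\]
\item[(iii)] For every $k$, the fiber of $\theta$ is a module over $TC^h(k)$. This ring spectrum is rational and has a unit in degree $2$.
\end{itemize}
Conversely, if $k$ has characteristic zero, then $TC^h(k)\neq0$, and $TC^h(k)$ is the fiber of $\theta$ for $\cB=k$ and a suitable $\cA$.
\end{theorem}

No condition of smoothness, properness or cardinality is imposed. For countably presented $\cA$, Example~\ref{ex:calk} turns the right-hand sides into $K$-theory of bimodules:
\[
KH(\cA,\cB)\simeq\hocolim_n\Omega^2\bbK\big(\rep(\cA,\Calk^2(\cB\otimes\Delta_n))\big)\,.
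\]
The counterexample in characteristic zero comes from an existence theorem for dg categories with prescribed motive. We do not classify the individual pairs $(\cA,\cB)$ for which $\theta$ is invertible in that case.

The reason behind (i) and (ii) is that the infinite colimit can be replaced by two cones involving a single polynomial variable. Let $NKK(\cA,\cB)$ be the fiber of $ev_0:KK(\cA,\cB[t])\to KK(\cA,\cB)$, and let $V_r$ be its endomorphism induced by $t\mapsto t^r$.

\begin{theorem}\label{thm:closed}
Let $p$ be a prime. Take $\Lambda=\bbS/p^\nu$ with $\nu\geq1$ and $k$ arbitrary, or take $\Lambda=\bbS$ and assume that $p$ is nilpotent in $k$. For all $\cA$ and $\cB$, the spectrum $NKK(\cA,\cB)\wedge\Lambda$ has a natural $V_p$-stable direct summand $N_\Lambda(\cA,\cB)$, and there is a natural cofiber sequence
\[
N_\Lambda(\cA,\cB)/(1-V_p)\stackrel{ev_1}{\longrightarrow}KK(\cA,\cB)\wedge\Lambda\longrightarrow\Hom(\UA(\cA),\UA(\cB))\wedge\Lambda\,,
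\]
whose first term is the cofiber of $1-V_p$.
\end{theorem}

For $\cA=k$, this expresses the fiber of $\bbK(\cB)\to KH(\cB)$ in terms of $N\bbK(\cB)$ and its natural operations.

The universal property of $\MotA$ can be strengthened as well. Call a functor on $\dgcat$ \emph{$\aleph_1$-localizing} if it turns short exact sequences into cofiber sequences and preserves $\aleph_1$-filtered colimits. Unlike localizing invariants, spectrum-valued functors of this kind are closed under countable limits.

\begin{theorem}\label{thm:univ}
The following are equivalent:
\begin{itemize}
\item[(a)] The ring $k$ has positive characteristic.
\item[(b)] For every stable $\infty$-category $\cD$ with $\aleph_1$-filtered colimits, composition with $\UA$ is an equivalence from the exact functors $\MotA\to\cD$ preserving $\aleph_1$-filtered colimits to the $\Aone$-homotopy invariant $\aleph_1$-localizing functors $\dgcat\to\cD$.
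\end{itemize}
\end{theorem}

Without $\Aone$-homotopy invariance, the analogue of (b) holds over every base. This is due to Ramzi, Sosnilo and Winges \cite{RSW} and to Efimov \cite{Efimov}.

\begin{remark}[Origin of the method]
Section~\ref{sec:cyc} is a $k$-linear form of Efimov's corepresentability theorems for $TR$ and $TC$, proved by his method of trace-class maps \cite{Efimov}. We include a proof because we need to know the comparison map. The new step is Proposition~\ref{prop:res}. It lifts to noncommutative motives the classical formula $TC=\fib(1-F:TR\to TR)$, read through the corepresentability of $TR$ in cyclotomic spectra \cite{BM,McC}. The vanishing of $TC^h$ with finite coefficients was first proved by Elmanto \cite{Elmanto}. The $\Aone$-homotopy invariance of $\bbK\wedge\bbS/l$ on dg categories when $1/l\in k$ is due to Tabuada \cite{Tab17}; our $l$ need not be invertible.
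\end{remark}

\begin{remark}[Additive motives]
The additive half of \cite[Theorem~2.4]{Tab} extends more easily. If $\cA$ is homotopically finitely presented, its additive motive is compact and corepresents the connective spectrum $K(\rep(\cA,-))$ \cite{Additive}. So Tabuada's argument shows that the additive analogue of $\theta$ is invertible. This passes to sequential colimits of such $\cA$, since geometric realization commutes with products of connective spectra. In the localizing case there is no such connectivity.
\end{remark}

\section{Applications}
The two halves of Tabuada's theorem involve two different theories:
\[
KV(\cB):=\hocolim_n\tau_{\geq0}\bbK(\cB\otimes\Delta_n)\,,\qquad KH(\cB):=\hocolim_n\bbK(\cB\otimes\Delta_n)\,.
\]
The classical comparison between Karoubi--Villamayor's and Weibel's theories assumes $K_0$-regularity \cite{Weibel}. In positive characteristic, no regularity is needed outside low degrees.

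\begin{theorem}\label{thm:KV}
\begin{itemize}
\item[(i)] Let $k$ have positive characteristic and let $\cB$ be any dg category. For every $q\in\bbZ$, the simplicial abelian group $\bbK_q(\cB\otimes\Delta_\bullet)$ has no homology in degrees $\geq3$. The map
\[
KV_n(\cB)\longrightarrow KH_n(\cB)
\]
is bijective for $n\geq2$ and injective for $n=1$.
\item[(ii)] For every $k$ of positive characteristic, there is a $\cB$ for which this map is not surjective when $n=1$.
\item[(iii)] For every $k$ of characteristic zero and every $n\geq0$, there is a $\cB$ with $KV_n(\cB)\neq0$ and $KH(\cB)=0$.
\end{itemize}
\end{theorem}

Thus, in positive characteristic, morphisms out of a smooth and proper dg category are the same in $\Aone$-additive and in $\Aone$-localizing motives from degree $2$ on. The original Karoubi--Villamayor groups of a ring are obtained with $\tau_{\geq1}$ in place of $\tau_{\geq0}$. For these, the same proof gives bijectivity for $n\geq3$.

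\subsection*{Notations}
We use the $\infty$-categories underlying the derivators of \cite{Tab}, whose results are numbered as in the arXiv version. Tensor products are derived, $\Hom$ denotes a spectrum of morphisms, and $\one:=U(k)$. For a spectrum $\Lambda$, we also write $\Lambda$ for the motive $\one\wedge\Lambda$. The circle group is $\bbT$.

\section{Noncommutative motives}
\subsection{Recollections}
The $\infty$-category $\Mot$ is stable and presentably symmetric monoidal, and $U$ is the universal symmetric monoidal localizing invariant. Moreover $\Hom(\one,U(\cB))\simeq\bbK(\cB)$; see \cite{CT1,BGT}. The next three results are used only for Theorem~\ref{thm:univ} and for the counterexamples.
\begin{itemize}
\item[(R1)] Every object of $\Mot$ is of the form $U(\cA)$ \cite[Theorem~1.5 and Appendix~B]{RSW}.
\item[(R2)] Composition with $U$ identifies the exact functors on $\Mot$ preserving $\aleph_1$-filtered colimits with the $\aleph_1$-localizing functors on $\dgcat$; see \cite{RSW}, and \cite{Efimov} for a general base.
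\item[(R3)] Every localizing invariant $\dgcat\to\Sp$ is of the form $\bbK(\cB\otimes-)$. This follows from (R1) and the rigidity of $\Mot$ \cite{Efimov}.
\end{itemize}

\subsection{The $\Aone$-localization}
Let $N$ be the fiber of $ev_0:U(k[t])\to\one$, so that $U(k[t])=\one\oplus N$. By construction, $\MotA$ is the quotient of $\Mot$ by the localizing ideal generated by $N$. Let $\varepsilon:N\to\one$ be the restriction of $ev_1$, and let $\sigma:\one\to C$ be its cofiber. Put
\[
L:=\hocolim\,(\one\to C\to C^{\otimes2}\to\cdots)\,,\qquad I:=\fib(\one\to L)\,,
\]
with transition maps $\sigma\otimes C^{\otimes j}$. The following description is known \cite[\S8]{Tab}, \cite{Efimov}.

\begin{lemma}\label{lem:L}
\begin{itemize}
\item[(i)] The map $\varepsilon\otimes N$ has a section. Hence $\sigma\otimes N=0$.
\item[(ii)] We have $L\otimes N=0$, and $I$ lies in the localizing subcategory generated by the $N^{\otimes j}$ with $j\geq1$.
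\item[(iii)] The $\Aone$-localization of $X$ is $X\to X\otimes L$. In particular $\Hom(I,X\otimes L)=0$ and $\Hom(\UA(\cA),\UA(\cB))\simeq\Hom(U(\cA),U(\cB)\otimes L)$.
\end{itemize}
\end{lemma}
\begin{proof}
The homomorphism $t\mapsto t\otimes t$ induces a map $N\to N\otimes N$, which is a section of $\varepsilon\otimes N$. This gives (i), and shows that $L\otimes N$ is a sequential colimit along null maps. The fiber of $\one\to C^{\otimes j}$ is an iterated extension of the objects $N\otimes C^{\otimes i}$, $i<j$. This gives (ii).

By (ii), $X\otimes I$ lies in the localizing ideal generated by $N$. It remains to show that every map $f:N\otimes Y\to X\otimes L$ is null. We have
\[
(\sigma\otimes X\otimes L)\circ f=(C\otimes f)\circ(\sigma\otimes N\otimes Y)=0\,,
\]
and $\sigma\otimes X\otimes L$ is invertible since $N\otimes L=0$.
\end{proof}

\subsection{$\Aone$-homotopization}
Given an exact functor $G:\Mot\to\Sp$, not assumed to preserve infinite sums, define the exact functor
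\[
G^h(X):=\hocolim_nG(X\otimes U(\Delta_n))\,.
\]

\begin{lemma}\label{lem:h}
\begin{itemize}
\item[(i)] Let $X$ be a direct summand of some $N\otimes Y$. Then $G^h(X)=0$. Also, $F(X\otimes U(\Delta_\bullet))$ is acyclic for every additive functor $F$ from the homotopy category of $\Mot$ to abelian groups.
\item[(ii)] The fiber of $\theta$ is $G^h(U(\cB)\otimes I)$, where $G=\Hom(U(\cA),-)$.
\end{itemize}
\end{lemma}
\begin{proof}
The identity of the simplicial algebra $k[t]\otimes\Delta_\bullet$ is simplicially homotopic to the endomorphism $t\mapsto0$; see the proof of \cite[Proposition~5.2]{Tab}. Every functor preserves simplicial homotopies, and $t\mapsto0$ is null on the summand $N$. This proves (i).

Since $L\otimes N=0$, the simplicial object $L\otimes U(\Delta_\bullet)$ is constant. By Lemma~\ref{lem:L}(iii), $\theta$ is therefore the map $G^h(U(\cB))\to G^h(U(\cB)\otimes L)$. This proves (ii).
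\end{proof}

\section{Cyclotomic realization}\label{sec:cyc}
Let $\cC$ be the $\infty$-category of $THH(k)$-modules in the cyclotomic spectra of Nikolaus and Scholze \cite{NS}. Colimits and equivalences in $\cC$ are detected on underlying spectra. Topological Hochschild homology is a symmetric monoidal localizing invariant $\dgcat\to\cC$; see \cite{BGT,NS,AMN}. It therefore induces a colimit-preserving symmetric monoidal functor
\[
T:\Mot\longrightarrow\cC\,.
\]
On morphisms out of $\one$, the functor $T$ is the cyclotomic trace $\bbK\to TC$ to integral topological cyclic homology. The spectrum $T(N)$ is connective, and $\pi_0T(\varepsilon)$ is the surjection $ev_1:tk[t]\to k$. So $T(C^{\otimes j})$ is $j$-connective, and
\begin{equation}\label{eq:TL}
T(L)=0\,,\qquad T(I)\simeq T(\one)\,.
\end{equation}

Let $Z_m:=k[s]/(s^m)$. Its unit and augmentation give a splitting $U(Z_m)=\one\oplus P_m$.

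\begin{lemma}\label{lem:nil}
There is a sequence $M_2\to M_3\to\cdots$ in $\Mot$, with colimit $\Omega N$, having the following property. For every $m$ there are $m'\geq m$ and maps
\[
c:\one\longrightarrow P_m\otimes M_{m'}\,,\qquad e:M_m\otimes P_m\longrightarrow\one
\]
such that the transition map $M_m\to M_{m'}$ is homotopic to $(e\otimes M_{m'})\circ(M_m\otimes c)$.
\end{lemma}
\begin{proof}
Let $\Nil_m$ and $\Nil$ be the thick dg subcategories generated by the module $k$ in the derived categories of $Z_m$ and $k[s]$, respectively. Restriction of scalars gives functors $\Nil_m\to\Nil_{m+1}\to\Nil$.

The module $k$ has a free resolution over $Z_m$ with differentials $s,s^{m-1},s,s^{m-1},\dots$. The comparison map from the resolution over $Z_{m+1}$ to the one over $Z_m$ has components $1,1,s,s,s^2,s^2,\dots$. Hence $\Ext^i_{Z_m}(k,k)\to\Ext^i_{Z_{m+1}}(k,k)$ is zero for $i\geq2$. For $i\leq1$, these groups map isomorphically to $\Ext^i_{k[s]}(k,k)$. It follows that $\hocolim_m\Nil_m\simeq\Nil$.

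The forgetful functors to $\perf(k)$ and the object $k$ give compatible splittings $U(\Nil_m)=\one\oplus M_m$ and $U(\Nil)=\one\oplus M$, with $M\simeq\hocolim_mM_m$. Taking $s=t^{-1}$, localization on the projective line \cite{TT} gives a cofiber sequence
\[
U(\Nil)\longrightarrow U(\perf(\mathbf{P}^1_k))\longrightarrow U(k[t])\,.
\]
It receives a map from the split sequence $\one\to\one\oplus\one\to\one$, given by the objects $k$, $(\mathcal{O}_\infty,\mathcal{O})$ and $k[t]$. The middle map is invertible, because $\mathcal{O}(-1),\mathcal{O}$ is a full exceptional collection and $[\mathcal{O}_\infty]=[\mathcal{O}]-[\mathcal{O}(-1)]$. Passing to cofibers, we get $N\simeq\Sigma M$.

Now fix $m$. The category $\perf(Z_m)\otimes\Nil$ consists of the perfect complexes over $Z_m[s']$ supported on $s'=0$. It contains the module $Z_m[s']/(s'-s)$. This object comes from $\perf(Z_m)\otimes\Nil_{m'}$ for some $m'\geq m$. The latter is a full subcategory of the derived category of $Z_m\otimes Z_{m'}$, since $Z_m$ is finite free over $k$. Restriction of scalars does not change cohomology, so the lifted object is the $Z_m$-$Z_{m'}$-bimodule $Z_m$ itself. Its class is a map
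\[
\tilde c:\one\longrightarrow U(Z_m)\otimes U(\Nil_{m'})\,.
\]
The functor $-\otimes_{Z_m}-:\Nil_m\otimes\perf(Z_m)\to\perf(k)$ induces a map $\tilde e$. The composite $(\tilde e\otimes1)\circ(1\otimes\tilde c)$ is induced by $-\otimes_{Z_m}Z_m$, which is the restriction functor $\Nil_m\to\Nil_{m'}$.

On $U(\Nil_m)\otimes\one$, the map $\tilde e$ is the forgetful map, so it vanishes on $M_m\otimes\one$. We may therefore take for $e$ and $c$ the components of $\tilde e$ and $\tilde c$ on $M_m\otimes P_m$ and $P_m\otimes M_{m'}$.
\end{proof}

Let $\cT\subset\Mot$ be the thick subcategory generated by the motives of ordinary commutative $k$-algebras. Let $\cP\subset\cT$ be the thick subcategory generated by the $N^{\otimes j}$ with $j\geq1$.

\begin{proposition}\label{prop:ff}
The map $\Hom(Y,X)\to\Hom_\cC(TY,TX)$ is an equivalence whenever $X\in\cT$ and $Y$ lies in the localizing subcategory generated by $\cP$. In particular:
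\begin{itemize}
\item[(i)] $T$ is fully faithful on $\cP$;
\item[(ii)] $T$ induces $\Hom(I,U(R))\simeq TC(R)$ for every commutative $k$-algebra $R$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $\Phi(Y,X)$ be the fiber of the map in question. It is exact in $X$ and turns colimits in $Y$ into limits. We claim that
\begin{equation}\label{eq:step}
\Phi(Y,P_m\otimes X)=0\ \text{ for all }m\quad\Longrightarrow\quad\Phi(N\otimes Y,X)=0\,.
\end{equation}
With the notation of Lemma~\ref{lem:nil}, consider the maps
\[
\Hom(M_{m'}\otimes Y,X)\longrightarrow\Hom(Y,P_m\otimes X)\longrightarrow\Hom(M_m\otimes Y,X)
\]
given by $f\mapsto(P_m\otimes f)\circ(c\otimes Y)$ and $g\mapsto(e\otimes X)\circ(M_m\otimes g)$. Their composite is homotopic to restriction along $M_m\to M_{m'}$. The two maps and the homotopy use only the monoidal structure and the data of the lemma, so they are compatible with $T$. Hence $\Phi(M_{m'}\otimes Y,X)\to\Phi(M_m\otimes Y,X)$ factors through $\Phi(Y,P_m\otimes X)=0$. Therefore $\Phi(\Omega N\otimes Y,X)\simeq\holim_m\Phi(M_m\otimes Y,X)=0$, which proves \eqref{eq:step}.

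The Dundas--Goodwillie--McCarthy theorem \cite{DGM} says that the fiber of the cyclotomic trace inverts surjections of rings with nilpotent kernel. This also holds for $\bbK$, since nonpositive $K$-groups are nil-invariant. Applied to $R[s]/(s^m)\to R$, it gives $\Phi(\one,P_m\otimes U(R))=0$. By \eqref{eq:step}, $\Phi(N,-)$ vanishes on $\cT$. Since $P_m\otimes\cT\subset\cT$, induction using \eqref{eq:step} shows that $\Phi(N^{\otimes j},-)$ vanishes on $\cT$ for all $j\geq1$. This proves the first assertion and (i). Item (ii) follows from Lemma~\ref{lem:L}(ii) and \eqref{eq:TL}.
\end{proof}

\section{A finite resolution}
The substitution $t\mapsto t^r$ defines an endomorphism $V_r$ of $N$, with $\varepsilon\circ V_r=\varepsilon$.

\begin{proposition}\label{prop:res}
Let $p$ be a prime. Let $\Lambda$ be an object of the thick subcategory generated by $\one$ such that a power of $p$ annihilates the spectrum $T(\Lambda)$. Then $N\otimes\Lambda$ has a $V_p$-stable direct summand $N_\Lambda$ fitting into a cofiber sequence
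\begin{equation}\label{eq:res}
N_\Lambda\xrightarrow{\ 1-V_p\ }N_\Lambda\longrightarrow I\otimes\Lambda\,,
\end{equation}
whose second map lifts the restriction of $\varepsilon\otimes\Lambda$. This sequence splits after tensoring with $N$.
\end{proposition}
\begin{proof}
\emph{Step 1: the sequence in cyclotomic spectra.} Let $B$ be the cyclic bar construction of the monoid $\{1,t,t^2,\dots\}$. We recall its structure from \cite{Hesselholt} and \cite[\S IV.3]{NS}. There is an equivalence of cyclotomic spectra $THH(k[t])\simeq THH(k)\wedge\Sigma^\infty_+B$. The space $B$ is the disjoint union of its parts $B[w]$ of weight $w\geq0$. Here $B[0]$ is a point, and $B[w]\simeq\bbT/C_w$ as a $\bbT$-space for $w\geq1$. The Frobenius at a prime $q$ comes from an equivariant map $B\to B^{hC_q}$ which multiplies weights by $q$.

The map $ev_0$ sends the positive weights to the base point. Thus $T(N)$ is the part of positive weight, and $T(\varepsilon)$ is induced by the projection of each $B[w]$ to a point. The map $V_r$ induces $\bbT$-equivariant maps $B[w]\to B[rw]$, which necessarily have degree $r$.

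The $C_q$-Tate construction of a $p$-local spectrum vanishes for $q\neq p$. So after $p$-localization only the Frobenius at $p$ remains, and the part of positive weight of $\Sigma^\infty_+B$ splits, as a cyclotomic spectrum, into
\[
\bigoplus_{p\nmid r}X_r\,,\qquad X_r:=\bigoplus_{n\geq0}\bbS_{(p)}\wedge\Sigma^\infty_+B[rp^n]\,.
\]
For $p\nmid r$, the map $V_r:X_1\to X_r$ is an equivalence, because a map of circles of degree $r$ is a $p$-local stable equivalence.

The map $V_p$ preserves each $X_r$. The underlying spectrum of the cofiber $X_1/(1-V_p)$ is the $p$-local suspension spectrum, with disjoint base point, of the telescope of
\[
B[1]\longrightarrow B[p]\longrightarrow B[p^2]\longrightarrow\cdots.
\]
These are maps of circles of degree $p$. Projection to a point therefore gives a cyclotomic map $X_1/(1-V_p)\to\bbS_{(p)}$ whose fiber has underlying spectrum $\Sigma\,\bbS_{(p)}[1/p]$.

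The spectrum $T(\Lambda)$ is $p$-local and $T(\Lambda)[1/p]=0$. Hence we obtain in $\cC$ a splitting $T(N\otimes\Lambda)\simeq\bigoplus_{p\nmid r}T(\Lambda)\wedge X_r$ and a cofiber sequence
\begin{equation}\label{eq:cyc}
T(\Lambda)\wedge X_1\xrightarrow{\ 1-V_p\ }T(\Lambda)\wedge X_1\stackrel{\varepsilon}{\longrightarrow}T(\Lambda)\,.
\end{equation}

\emph{Step 2: lifting.} The category $\cP$ is idempotent complete and contains $N\otimes\Lambda$. By Proposition~\ref{prop:ff}(i), the summand $T(\Lambda)\wedge X_1$ is the image of a $V_p$-stable summand $N_\Lambda$ of $N\otimes\Lambda$. Let $J\in\cP$ be the cofiber of $1-V_p$ on $N_\Lambda$. Since $\Lambda\in\cT$, Proposition~\ref{prop:ff} lifts the equivalence $T(J)\simeq T(\Lambda)$ of \eqref{eq:cyc} to a map $J\to\Lambda$. Its restriction to $N_\Lambda$ is $\varepsilon\otimes\Lambda$.

Let $L':=\cofib(J\to\Lambda)$, so that $T(L')=0$. The object $N\otimes L'$ belongs to $\cP$ and is killed by $T$. Hence $N\otimes L'=0$, and so $I\otimes L'=0$ by Lemma~\ref{lem:L}(ii). Also $L\otimes J=0$, because $J\in\cP$. Consequently both maps
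\[
J\longleftarrow I\otimes J\longrightarrow I\otimes\Lambda
\]
are equivalences over $\Lambda$. This gives \eqref{eq:res}.

\emph{Step 3: splitting.} The inverses of the equivalences $V_r:X_1\to X_r$ define a map $T(N\otimes\Lambda)\to T(N_\Lambda)$ over $T(\Lambda)$. By Proposition~\ref{prop:ff}, the map $\varepsilon\otimes\Lambda$ thus factors through $N_\Lambda\to\Lambda$. Lemma~\ref{lem:L}(i) now shows that $N\otimes N_\Lambda\to N\otimes\Lambda\simeq N\otimes I\otimes\Lambda$ has a section.
\end{proof}

\begin{corollary}\label{cor:res}
If $k$ has positive characteristic, there are a direct summand $N'$ of $N$ and a cofiber sequence $N'\to N'\to I$ which splits after tensoring with $N$.
\end{corollary}
\begin{proof}
Write $k$ as a finite product of rings $k_p$, with $p$ nilpotent in $k_p$. Then $\one=\bigoplus_pU(k_p)$. Take the sum of the sequences \eqref{eq:res} for $\Lambda=U(k_p)$.
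\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
Let $G=\Hom(U(\cA),-)$. By Lemma~\ref{lem:h}(ii), the fiber of $\theta$ is $G^h(U(\cB)\otimes I)$. Proposition~\ref{prop:res} and Lemma~\ref{lem:h}(i) give
\[
G^h(U(\cB)\otimes I)\wedge\bbS/p^\nu\simeq G^h(U(\cB)\otimes I\otimes\bbS/p^\nu)=0\,.
\]
Since $\bbS/l$ is a sum of such Moore spectra and $\Hom(l\backslash Y,X)\simeq\Hom(Y,X)\wedge\bbS/l$, item (i) follows. Item (ii) follows in the same way from Corollary~\ref{cor:res}.

\subsection*{The module structure}
For a commutative algebra $O$ in $\Mot$, let $\mathcal{E}(O)$ be the ring spectrum of $O$-linear endomorphisms of $I\otimes O$. It acts on $\Hom(U(\cA),U(\cB)\otimes I\otimes O)$, naturally in $O$. Its underlying spectrum is $\Hom(I,I\otimes O)\simeq\Hom(I,O)$, by Lemma~\ref{lem:L}(iii). By \eqref{eq:TL} and Proposition~\ref{prop:ff}(ii), the functor $T$ induces an equivalence of simplicial ring spectra $\mathcal{E}(U(\Delta_\bullet))\simeq TC(\Delta_\bullet)$. Passing to realizations, we see that the fiber of $\theta$ is a $TC^h(k)$-module.

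We also see that $TC^h(k)\simeq G^h(I)$ for $G=\Hom(I,-)$. The argument for (i) then shows that $TC^h(k)\wedge\bbS/p=0$ for all $p$. So $TC^h(k)$ is rational.

\subsection*{Periodicity}
Write $(-)^\wedge$ for profinite completion. A spectrum is complete if and only if $\Hom_\bbZ(\bbQ,-)$ and $\Ext^1_\bbZ(\bbQ,-)$ vanish on each of its homotopy groups.

The spectra $TC(\Delta_n)^\wedge$ are $(-1)$-connective \cite[Lemma~2.5]{CMM}. Each homotopy group of their realization is thus computed by a finite skeleton, so this realization is complete. It agrees mod $p$ with $TC^h(k)$ for every $p$. Hence
\begin{equation}\label{eq:complete}
\hocolim_nTC(\Delta_n)^\wedge=0\,.
\end{equation}

For a commutative ring $R$, let $HH(R)=THH(R)\wedge_{THH(\bbZ)}\bbZ$ be its derived Hochschild homology over $\bbZ$, and let $HC^-(R)=HH(R)^{h\bbT}$. Consider the ring maps
\[
TC(R)\longrightarrow THH(R)^{h\bbT}\longrightarrow HC^-(R)\,.
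\]
The first has cofiber $\prod_p(THH(R)^{tC_p})^{h\bbT}$, which is complete \cite[Lemma~I.2.9 and Proposition~II.1.9]{NS}. The groups $THH_i(\bbZ)$ are finite for $i>0$, so each homotopy group of $\fib(THH(R)\to HH(R))$ has bounded exponent. Hence the second map also has complete fiber.

Therefore $TC\to HC^-$ and $TC^\wedge\to(HC^-)^\wedge$ have the same fiber. After realization over $\Delta_\bullet$, the latter map is a ring map whose source is zero by \eqref{eq:complete}. So its target and its fiber vanish. We conclude that
\[
TC^h(k)\simeq\hocolim_nHC^-(\Delta_n)
\]
as ring spectra. The cofiber of multiplication by the generator $u\in HC^-_{-2}(\bbZ)$ on this ring is $\hocolim_nHH(\Delta_n)$. This is a connective ring spectrum whose $\pi_0$ is the cokernel of $ev_1-ev_0:k[t]\to k$, so it is zero. Thus $u$ is invertible, and (iii) is proved.

\subsection*{The converse}
By (R1), choose $\cA$ with $U(\cA)\simeq I$, and let $\cB=k$. The source of $\theta$ is $TC^h(k)$ by Proposition~\ref{prop:ff}(ii), and its target is $\Hom(I,L)=0$.

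If $k$ has characteristic zero, it maps to a field $\kappa$ of characteristic zero. Periodic cyclic homology $HP$ over $\kappa$ is $\Aone$-homotopy invariant \cite[Proposition~6.2]{Tab}. So there is a ring map
\[
TC^h(k)\longrightarrow\hocolim_nHP(\kappa\otimes\Delta_n/\kappa)\simeq HP(\kappa/\kappa)\neq0\,.
\]
Hence $TC^h(k)\neq0$. \qed

\section{Proof of Theorem~\ref{thm:closed}}
In both cases $\Lambda$ satisfies the hypothesis of Proposition~\ref{prop:res}. Put
\[
N_\Lambda(\cA,\cB):=\Hom(U(\cA),U(\cB)\otimes N_\Lambda)\,.
\]
This is a $V_p$-stable summand of $\Hom(U(\cA),U(\cB)\otimes N\otimes\Lambda)\simeq NKK(\cA,\cB)\wedge\Lambda$. By \eqref{eq:res}, there is a cofiber sequence $N_\Lambda/(1-V_p)\to\Lambda\to L\otimes\Lambda$. Apply the exact functor $\Hom(U(\cA),U(\cB)\otimes-)$ to it and use Lemma~\ref{lem:L}(iii). \qed

\section{Proof of Theorem~\ref{thm:univ}}
By (R2), an $\aleph_1$-localizing functor $E$ corresponds to an exact functor $\overline{E}$ on $\Mot$ preserving $\aleph_1$-filtered colimits. By (R1), $E$ is $\Aone$-homotopy invariant if and only if $\overline{E}(X\otimes N)=0$ for all $X$.

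The localization $\Mot\to\MotA$ and its fully faithful right adjoint both preserve colimits, by Lemma~\ref{lem:L}(iii). So the functors on $\MotA$ appearing in (b) are identified with those $\overline{E}$ for which $\overline{E}(X\otimes I)=0$ for all $X$. This condition implies the preceding one, since $N\otimes I\simeq N$. If $k$ has positive characteristic, the reverse implication follows from Corollary~\ref{cor:res}. Hence (a) implies (b).

If $k$ has characteristic zero, choose a map to a field $\kappa$ of characteristic zero, and let $E(\cA):=HP(\kappa\otimes\cA/\kappa)$. This functor is $\Aone$-homotopy invariant. It is $\aleph_1$-localizing, with $\overline{E}(X)=H(X)^{t\bbT}$, where $H$ is the colimit-preserving symmetric monoidal functor induced by Hochschild homology over $\kappa$. As in \eqref{eq:TL}, we have $H(L)=0$. So $\overline{E}(I)\simeq\overline{E}(\one)\neq0$, and (b) fails. \qed

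\section{Proof of Theorem~\ref{thm:KV}}
Let $Q(\cB):=\hocolim_n\tau_{<0}\bbK(\cB\otimes\Delta_n)$. It is the cofiber of $KV(\cB)\to KH(\cB)$. The skeletal filtration gives a convergent spectral sequence
\begin{equation}\label{eq:ss}
E^2_{a,q}=H_a\big(\bbK_q(\cB\otimes\Delta_\bullet)\big)\Longrightarrow\pi_{a+q}Q(\cB)\,,\qquad a\geq0,\ q<0\,.
\end{equation}

\subsection*{Item (i)}
Let $F:=\pi_q\Hom(\one,U(\cB)\otimes-)$. For a motive $X$, put
\[
S(X):=F\big(X\otimes\cofib(\one\to U(\Delta_\bullet))\big)\,.
\]
This is the quotient of $F(X\otimes U(\Delta_\bullet))$ by the constant simplicial subgroup $F(X)$. So the two have the same homology in degrees $\geq2$. By Lemma~\ref{lem:h}(i), the summand $N'$ of Corollary~\ref{cor:res} satisfies $H_aS(N')=0$ for $a\geq2$.

Each $\cofib(\one\to U(\Delta_n))$ is a finite sum of objects $N^{\otimes j}$ with $j\geq1$. Therefore $S(I)\simeq S(\one)$, and the splitting in Corollary~\ref{cor:res} shows that
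\[
0\longrightarrow S(N')\longrightarrow S(N')\longrightarrow S(\one)\longrightarrow0
\]
is exact. Hence $H_aS(\one)=0$ for $a\geq3$, which is the first assertion. By \eqref{eq:ss}, $\pi_nQ(\cB)=0$ for $n\geq2$, which gives the second.

\subsection*{Item (ii)}
Let $k\to\kappa$ be a map to a field of characteristic $p$, and write $\Delta^\kappa_\bullet:=\kappa\otimes\Delta_\bullet$. This simplicial ring has $\pi_0=0$, so all its simplicial modules are acyclic.

For a cyclotomic spectrum $Y$, let $TR^2(Y):=Y\times_{Y^{tC_p}}Y^{hC_p}$. It has the restriction and Frobenius maps $\mathsf{R},\mathsf{F}:TR^2(Y)\to Y$. Since $\fib(\mathsf{R})=Y_{hC_p}$, the functor $\fib(\mathsf{R}-\mathsf{F})$ preserves colimits. Composing it with $THH$, we get a localizing invariant $E$ of dg categories over $\kappa$. The connective ring spectrum $\hocolim_nTHH(\Delta^\kappa_n)$ has $\pi_0=0$, so it vanishes. Hence $\hocolim_nE(\Delta^\kappa_n)=0$.

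For a commutative $\kappa$-algebra $R$, the group $\pi_0TR^2(THH(R))$ is the ring of Witt vectors $W_2(R)$, with its usual restriction and Frobenius \cite{HM}. So $E(R)$ is $(-1)$-connective and $E_{-1}(R)=R/\{a-a^p\}$. The exact sequence
\[
0\longrightarrow\bbF_p\longrightarrow\Delta^\kappa_\bullet\xrightarrow{\ a\mapsto a-a^p\ }\Delta^\kappa_\bullet\longrightarrow E_{-1}(\Delta^\kappa_\bullet)\longrightarrow0
\]
shows that $\hocolim_n\tau_{<0}E(\Delta^\kappa_n)\simeq\Sigma\bbF_p$. It follows that $\hocolim_n\tau_{\geq0}E(\Delta^\kappa_n)\simeq\bbF_p$, so $H_0(E_0(\Delta^\kappa_\bullet))=\bbF_p$. Choose $x\in E_0(\kappa)$ generating this group.

By corepresentability, $x$ defines a natural transformation $\bbK\to E$. Let $E'$ be its cofiber. Since $\bbK(\Delta^\kappa_n)\simeq\bbK(\kappa)$ is connective, we have $\tau_{<0}E'(\Delta^\kappa_\bullet)\simeq\tau_{<0}E(\Delta^\kappa_\bullet)$ and $E'_0(\Delta^\kappa_\bullet)=E_0(\Delta^\kappa_\bullet)/\bbZ x$. By (R3), choose $\cB$ with $\bbK(\cB\otimes-)\simeq E'(\kappa\otimes-)$. Then $KV_0(\cB)=0$ and $\pi_1Q(\cB)=\bbF_p$. So $KV_1(\cB)\to KH_1(\cB)$ has cokernel $\bbF_p$.

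\subsection*{Item (iii)}
Let $k\to\kappa$ be a map to a field of characteristic zero, and let $HC=HH_{h\bbT}$ now denote cyclic homology over $\kappa$. By (R3), choose $\cB$ with
\[
\bbK(\cB\otimes-)\simeq\Sigma^{-n-2}HC(\kappa\otimes-)\,.
\]
The realization of $HH(\Delta^\kappa_\bullet)$ vanishes, and homotopy orbits preserve colimits. So $KH(\cB)=0$.

The simplicial group $HC_0(\Delta^\kappa_\bullet)=\Delta^\kappa_\bullet$ is acyclic. For $i\geq1$, $HC_i(\Delta^\kappa_\bullet)$ is the sum of $\Omega^i/d\Omega^{i-1}$ and a constant simplicial group \cite[Theorem~3.4.12]{Loday}, where $\Omega^j$ denotes the $j$-forms on $\Delta^\kappa_\bullet$. The $\Omega^j$ are acyclic, and
\[
0\to\kappa\to\Omega^0\to\cdots\to\Omega^i\to\Omega^i/d\Omega^{i-1}\to0
\]
is exact. So the homology of $\Omega^i/d\Omega^{i-1}$ is $\kappa$, concentrated in degree $i+1$.

The rows of \eqref{eq:ss} correspond to $i=q+n+2\leq n+1$. Its top row thus contains $E^2_{n+2,-1}=\kappa$, and all columns $a>n+2$ vanish. This term neither supports nor receives a differential. Hence $KV_n(\cB)\simeq\pi_{n+1}Q(\cB)\neq0$. \qed

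\end{document}
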